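# Weighted homology: comparison without divisibility and homotopy invariance for orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Wu and Yu proved that the weighted singular homology of a weighted polyhedron is computed by any *divisibly* weighted triangulation, and is invariant under W-homotopy equivalence. We remove the divisibility hypothesis, extend the comparison to CW complexes, and characterize the maps that induce isomorphisms. We then prove that the weighted homology groups of a compact orbifold depend only on the ordinary homotopy type of its classifying space. This last result requires no map between the underlying weighted spaces.

## 1. Introduction

### Definitions

For positive rationals write $a\preceq b$ if $b/a\in\mathbb Z$. This order is a distributive lattice with finite intervals, with $\wedge=\gcd$ and $\vee=\operatorname{lcm}$.

A *weighted space* is any space $X$ with any function $\lambda:X\to\mathbb Z_{>0}$ and a declared type. We treat both types at once by setting:

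- in ascending type, $w=\lambda$ and $P=\{1,2,3,\dots\}$;
- in descending type, $w=1/\lambda$ and $P=\{1,\frac12,\frac13,\dots\}$.

For $q\in P$ put $X_q=\{x:w(x)\preceq q\}$. A *W-map* is a continuous map $f$ between weighted spaces of the same type with $w(f(x))\preceq w(x)$.

A *weighted simplicial complex* has weights $w(\sigma)\in P$ with $w(\tau)\preceq w(\sigma)$ for $\tau\subset\sigma$. Its realization has weight $w(\sigma)$ on the open simplex $\sigma$. Its weighted boundary is

$$\partial^w\sigma=\sum_j(-1)^j\frac{w(\sigma)}{w(\partial_j\sigma)}\,\partial_j\sigma .\tag{1}$$

It is *divisible* if the vertex weights of every simplex are pairwise comparable and their maximum is the weight of that simplex.

A *labelled simplex* $(\theta;a_0,\dots,a_n)$ of $X$ consists of a continuous map $\theta:\Delta^n\to X$ and pairwise comparable labels $a_i\in P$ such that

$$w(\theta(t))\preceq\max\{a_i:t_i>0\}\qquad(t\in\Delta^n).$$

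Its weight is $\max_i a_i$. Labelled simplices with the boundary (1) form the weighted singular complex $\mathcal W_*(X)$ of [WWY]. Its homology is $\mathcal H^W_*(X)$.

### Best previous results

Dawson [D] introduced weighted simplicial homology. Wei, Wu and Yu [WWY, Theorems 1.7 and 4.14] proved

$$H_*(K,\partial^w)\cong\mathcal H_*^W(|K|)\quad\text{for divisible }K.$$

They deduced independence of the divisible triangulation and invariance under W-homotopy equivalence. Their earlier paper [WWY21] gives another proof of invariance. On the algebraic side, Li and Reidys [LR] determined the structure of weighted simplicial homology over a power series ring $\mathbb F[[\pi]]$.

I know of no later strengthening of the comparison or invariance theorem. I could not search the literature, and references other than [WWY] are cited from memory.

### New results

A *weighted CW complex* is a CW complex in which $w$ is constant on open cells and every $X_q$ is a subcomplex.

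**Theorem A (comparison).**

1. For every weighted space, there is a natural chain map, which is a chain homotopy equivalence,
$$\mathcal W_*(X)\longrightarrow\sum_{q\in P}q\,S_*(X_q)\ \subset\ S_*(X;\mathbb Q).$$
Here $S_*$ denotes ordinary singular chains.
2. For every weighted CW complex, $\mathcal W_*(X)$ is chain homotopy equivalent to the cellular chain groups with boundary $e\mapsto\sum[e:e']\frac{w(e)}{w(e')}e'$.
3. For **every** weighted simplicial complex, $H_*(K,\partial^w)\cong\mathcal H^W_*(|K|)$ naturally. In descending type the corresponding cohomology isomorphism preserves weighted cup products.
4. Suppose only that $w$ is constant on the open simplices of a complex $K$, with no condition on faces. Then $\mathcal H^W_*(|K|)$ is computed by the barycentric subdivision, with weight $\bigvee_i w(\sigma_i)$ on $\sigma_0<\dots<\sigma_n$.

For a prime $p$ and $k\in\mathbb Z$, put $X(p,k)=\{x:v_p(w(x))\le k\}$.

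**Theorem B (exact invariance criterion).** In ascending type assume that $\lambda$ is bounded on compact sets. In descending type assume nothing.

1. A W-map $f:X\to X'$ induces an isomorphism on $\mathcal H_*^W$ **if and only if** it induces isomorphisms on $H_*(X;\mathbb Q)$ and on $H_*(X(p,k),X(p,k-1);\mathbb F_p)$ for all $p$ and $k$.
2. Let $M_n=\bigoplus_kH_n(X(p,k);\mathbb Z_{(p)})$, with $t$ acting by the inclusions $X(p,k)\subset X(p,k+1)$. There is a natural exact sequence
$$0\to M_n/(t-p)M_n\to\mathcal H_n^W(X)\otimes\mathbb Z_{(p)}\to\ker(t-p\mid M_{n-1})\to0 .$$

Give an orbifold $\mathcal M$ the descending weight $\lambda(x)=|G_x|$, and let $B\mathcal M$ be its classifying space. A *$p$-equivalence* is a map inducing an isomorphism on $H_*(-;\mathbb F_p)$.

**Theorem C (homotopy invariance).** Let $\mathcal M,\mathcal N$ be compact orbifolds, or finite complexes of finite groups. If $B\mathcal M$ and $B\mathcal N$ are joined by a zigzag of $p$-equivalences, then

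$$\mathcal H_*^W(\mathcal M)\otimes\mathbb Z_{(p)}\cong\mathcal H_*^W(\mathcal N)\otimes\mathbb Z_{(p)}.$$

In particular, if some continuous map $B\mathcal M\to B\mathcal N$ is an integral homology isomorphism, then $\mathcal H_*^W(\mathcal M)\cong\mathcal H_*^W(\mathcal N)$.

**Credit for ideas.** The additive part of A(3) could also be derived from [WWY] and subdivision invariance for cellular cosheaves (Shepard, Curry). The module in B(2) is the persistence module of Zomorodian and Carlsson. Recovering fixed-point data from maps out of classifying spaces of $p$-groups goes back to work on the Sullivan conjecture by Miller, Carlsson, Lannes and Dwyer–Zabrodsky, with related applications by Mislin and Henn.

## 2. Proof of Theorem A

A *weighted based complex* is a nonnegatively graded free chain complex $C$ with a basis whose elements have weights in $P$. We require that the span $C_{\preceq q}$ of the basis elements of weight $\preceq q$ is a subcomplex for each $q$. Set

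$$L(C)=\bigoplus_b w(b)\mathbb Z\,b=\sum_{q\in P}q\,C_{\preceq q}\subset C\otimes\mathbb Q .$$

In the basis $w(b)b$, the boundary coefficients are $[b:b']\,w(b)/w(b')$. Thus all the weighted complexes above have the form $L(C)$.

A chain map $f:C\to C'$ is *filtered* if $f(C_{\preceq q})\subset C'_{\preceq q}$ for all $q$. It then induces a chain map $L(f)$. Call $f$ a *sublevel equivalence* if all these restrictions are quasi-isomorphisms.

**Lemma 1.** If $f$ is a sublevel equivalence, then $L(f)$ is a chain homotopy equivalence.

*Proof.* We show by induction on $m$ that

$$\sum_{i=1}^m r_iC_{\preceq q_i}\longrightarrow\sum_{i=1}^m r_iC'_{\preceq q_i}$$

is a quasi-isomorphism for all $r_i\in\mathbb Q_{>0}$ and $q_i\in P$. The case $m=1$ is the hypothesis. For the inductive step, use

$$\Big(\sum_{i<m}r_iC_{\preceq q_i}\Big)\cap r_mC_{\preceq q_m}=\sum_{i<m}(r_i\vee r_m)\,C_{\preceq q_i\wedge q_m}.$$

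This can be checked one basis element at a time, where it is the distributive law for gcd and lcm. The exact sequence $0\to A\cap B\to A\oplus B\to A+B\to0$ and the five lemma complete the induction.

Taking directed unions shows that $L(f)$ is a quasi-isomorphism. Both complexes are free and bounded below, so it is a chain homotopy equivalence. ∎

**Proof of A(1).** Let $S^b(X)$ be spanned by the singular simplices lying in some $X_q$. Give such a simplex the weight $\bigvee_t w(\theta(t))$. This join exists and is a finite join, because intervals in $P$ are finite. Then $S^b(X)_{\preceq q}=S(X_q)$, so $L(S^b(X))$ is the target in A(1).

Let $T$ be the complex of labelled simplices with the ordinary alternating boundary. Then $L(T)=\mathcal W(X)$. Forgetting labels gives a natural filtered map $\pi:T\to S^b(X)$.

Fix $q$. The map $\pi:T_{\preceq q}\to S(X_q)$ has the section $s(\theta)=(\theta;q,\dots,q)$. Let $\eta_i:\Delta^{n+1}\to\Delta^n$ be the degeneracy repeating vertex $i$, and define on $T_{\preceq q}$

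$$h(\theta;a_0,\dots,a_n)=\sum_{i=0}^n(-1)^i(\theta\eta_i;\,a_0,\dots,a_i,\underbrace{q,\dots,q}_{n+1-i}).$$

Each term is a labelled simplex of weight $q$. Its labels are comparable because $a_j\preceq q$. On the face $[0,\dots,i]$, the required inequality is the one for $\theta$. Elsewhere it holds because $\theta$ has image in $X_q$.

The standard prism cancellation gives $\partial h+h\partial=s\pi-\mathrm{id}$. Hence $\pi$ is a sublevel equivalence, and Lemma 1 applies. ∎

**Proof of A(2).** It suffices to construct a sublevel equivalence $\phi$ from cellular chains to $S^b(X)$. Write $X_q^n$ for the $n$-skeleton of $X_q$. For an $n$-cell $e$ of weight $q$, we construct $\phi(e)\in S_n(X_q^n)$ representing $e\in H_n(X_q^n,X_q^{n-1})$, by induction on $n$.

Send each vertex to itself. For $n>0$, choose any relative cycle $c$ representing $e$. The cycles $\partial c$ and $\phi(\partial e)$ have the same image under the injection

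$$H_{n-1}(X_q^{n-1})\to H_{n-1}(X_q^{n-1},X_q^{n-2}).$$

Hence $\phi(\partial e)-\partial c=\partial b$ for some $b\in S_n(X_q^{n-1})$. Put $\phi(e)=c+b$.

This defines a filtered chain map. It is a quasi-isomorphism on each skeletal quotient of each $X_q$. By the five lemma and direct limits, it is a sublevel equivalence. ∎

**Proof of A(3).** Let $C^o(K)$ be the ordered chain complex, based on all vertex tuples spanning a simplex. Give each tuple the weight of the simplex it spans. The natural maps

$$C(K)\leftarrow C^o(K)\to S^b(|K|)$$

are sublevel equivalences, by the classical comparison theorems applied to the subcomplexes $K_q$. Lemma 1 and A(1) give the natural isomorphism.

For products, identify $\operatorname{Hom}(L(C),\mathbb Z)$ with the rational cochains $\varphi$ on $C$ satisfying $\varphi(b)\in w(b)^{-1}\mathbb Z$. In descending type, the weighted cup product of [WWY, §5] becomes the ordinary Alexander–Whitney product under this identification.

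Order the vertices of $K$. Both $\pi$ and the resulting characteristic-simplex map $C(K)\to S^b(|K|)$ send simplices to simplices and commute with faces. Their duals therefore preserve this product. ∎

**Proof of A(4).** Let $X=|K|$, and let $Y$ be the realization of the weighted subdivision. The identity $Y\to X$ is a W-map.

The set $Y_q$ is the full subcomplex on the barycentres of simplices of weight $\preceq q$. The set $X_q$ is the union of the open simplices $\sigma_0<\dots<\sigma_n$ with $w(\sigma_n)\preceq q$. Shrink the coordinates of all vertices outside $Y_q$ linearly to zero, and renormalize. The coordinate of $\sigma_n$ stays positive, so this deformation retracts $X_q$ onto $Y_q$. Now apply Lemma 1, A(1) and A(3). ∎

## 3. Proof of Theorem B

The hypothesis gives $S^b(X)=S(X)$. Write $L=L(S^b(X))$, which computes $\mathcal H^W_*(X)$ by A(1). Then $L\otimes\mathbb Q=S(X;\mathbb Q)$.

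Put $R=\mathbb Z_{(p)}$ and $j(\theta)=v_p(w(\theta))$. This is the least $j$ for which $\theta$ lies in $X(p,j)$. The elements $p^{j(\theta)}\theta$ form an $R$-basis of $L\otimes R$. Multiplication by $p^k$ on the $k$th summand therefore defines a natural chain isomorphism

$$\bigoplus_kS\big(X(p,k),X(p,k-1);\mathbb F_p\big)\xrightarrow{\ \cong\ }L\otimes\mathbb F_p .\tag{2}$$

It is well defined because $p^kS(X(p,k-1);R)\subset p(L\otimes R)$, and it carries a basis to a basis.

A complex of free abelian groups is acyclic exactly when it is acyclic over $\mathbb Q$ and over every $\mathbb F_p$. Indeed, acyclicity over every $\mathbb F_p$ makes its homology a rational vector space. Apply this to the mapping cone of $L(f)$ and use (2). This proves B(1).

For B(2), consider

$$0\to\bigoplus_kS(X(p,k);R)\xrightarrow{t-p}\bigoplus_kS(X(p,k);R)\xrightarrow{(c_k)\mapsto\sum p^kc_k}L\otimes R\to0 .\tag{3}$$

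In each degree this is the direct sum, over simplices $\theta$, of the exact sequences

$$0\to t^{j}R[t]\xrightarrow{t-p}t^{j}R[t]\xrightarrow{t\mapsto p}p^{j}R\to0,\qquad j=j(\theta).$$

So (3) is exact, and its long exact homology sequence gives B(2). ∎

**The extension in B(2) matters.** Give $\mathbb{RP}^2$ ascending weight 1, and give all cells added below weight 2. Form $X\simeq S^2$ by attaching a disc along the 1-cell with degree one. Form $X'$ from $X$ by killing $\pi_2$ with a 3-cell and then wedging on $S^2$.

At $p=2$ the modules $M_*$ of $X$ and $X'$ are isomorphic. But A(2) gives $\mathcal H_2^W(X)=\mathbb Z$ and $\mathcal H_2^W(X')=\mathbb Z\oplus\mathbb Z/2$. For this reason the proof of Theorem C compares filtrations at the level of spaces.

## 4. Proof of Theorem C

We work in the ∞-category of spaces. All colimits, pushouts and cofibres are homotopical. Colimits preserve $p$-equivalences.

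### 4.1 Setting and cited results

A *finite complex of finite groups* consists of a finite simplicial complex $K$ and a diagram of spaces $Z_\sigma\simeq BG_\sigma$ on its opposite face poset $\mathcal P$. The groups $G_\sigma$ are finite, and the maps $Z_\sigma\to Z_\tau$ for $\tau\subset\sigma$ are injective on $\pi_1$. Its classifying space is $Z=\operatorname{colim}_\sigma Z_\sigma$. Its weighted space is $X=|K|$, with descending weight $|G_\sigma|$.

Every finite descending weighted complex arises this way: take $G_\sigma=w(\sigma)\mathbb Z/\mathbb Z$.

Compact orbifolds also arise this way. By [MP, §1.2], such an orbifold has a finite adapted triangulation in which each open star $U_\sigma$ is the quotient of a contractible chart by the local group $G_\sigma$ of the interior of $\sigma$. Let $Z_\sigma$ be the preimage of $U_\sigma$ in $B\mathcal M$. Then $Z_\sigma\simeq BG_\sigma$, and chart embeddings induce injections of groups. These preimages are the nonempty finite intersections of an open cover, so their colimit is $B\mathcal M$.

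Fix $p$, and write $E^\wedge$ for Bousfield–Kan $p$-completion. The letter $Q$ always denotes a finite $p$-group. We use three published results.

**(H1)** [BK, Chapters I, VI, VII]. Completion turns $p$-equivalences into equivalences. If $E$ has finitely many components, each with finite fundamental group, then $E\to E^\wedge$ is a $p$-equivalence. Finite products of spaces $K(\mathbb F_p,n)$, $n\ge0$, are $p$-complete.

**(H2)** [BLO1, Proposition 2.1]. For a finite group $H$, the map $\operatorname{Map}(BQ,BH)\to\operatorname{Map}(BQ,BH^\wedge)$ is a $p$-equivalence with $p$-complete target. The components of the target are the completed classifying spaces of the centralizers of homomorphisms $Q\to H$, one for each conjugacy class.

**(H3)** [BLO2, Proposition 4.2, for finite posets]. Let $V$ be a diagram on a finite poset. Suppose that for every object $d$ and subgroup $Q_0\le Q$, the space $\operatorname{Map}(BQ_0,V(d))$ is $p$-complete with finite mod $p$ cohomology in each degree. Then the natural map

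$$\big(\operatorname{colim}\operatorname{Map}(BQ,V)\big)^\wedge\to\operatorname{Map}\big(BQ,(\operatorname{colim}V)^\wedge\big)$$

is an equivalence.

For $k\in\mathbb Z$, let $A_k=X(p,-k)$. This is the subcomplex on which $v_p|G_\sigma|\ge k$. We will recover the tower $\Sigma^2(A_k)_+$ from $Z$, up to $p$-equivalence.

### 4.2 The filtration in terms of $p$-groups

Let $\operatorname{Inj}(-,-)$ denote the space of $\pi_1$-injective maps. Let $\mathcal O_k$ be the ∞-category of spaces $BQ$ with $|Q|\ge p^k$, with these mapping spaces.

**Lemma 2.** For a finite group $H$, the space

$$\operatorname*{colim}_{BQ\in\mathcal O_k^{op}}\operatorname{Inj}(BQ,BH)$$

is empty if $v_p|H|<k$. Otherwise it has the mod $p$ homology of a point.

The proof is a version of the transfer argument of Jackowski and McClure.

*Proof.* The colimit of a presheaf is the classifying space of its category of elements [L, Corollary 3.3.4.6]. By covering space theory, that category is equivalent here to the ordinary category $\mathcal C$ of transitive $H$-sets whose stabilizers are $p$-groups of order at least $p^k$. This proves the first assertion.

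Assume $v_p|H|\ge k$. Let $\Omega=H/S$ for a Sylow $p$-subgroup $S$, and consider the simplicial $H$-set $E_n=\Omega^{n+1}$. For $H/Q\in\mathcal C$, the set $\Omega^Q$ is nonempty, so $E_\bullet^Q$ is contractible. Hence the functors

$$H/Q\longmapsto\mathbb F_p[E_n^Q]$$

resolve the constant functor on $\mathcal C^{op}$.

Each of them is a sum of linearized representable functors, one for each orbit of $E_n$ that belongs to $\mathcal C$. The other orbits have stabilizers of order less than $p^k$ and contribute nothing. Thus $H_*(|\mathcal C|;\mathbb F_p)$ is the homology of the subcomplex $D\subset\mathbb F_p[E_\bullet/H]$ spanned by the orbits belonging to $\mathcal C$.

On the augmented complex $\mathbb F_p[E_\bullet/H]$, define

$$h[x_0,\dots,x_n]=\sum_{x\in\Omega}[x,x_0,\dots,x_n].$$

Then $\partial h+h\partial=|\Omega|\cdot\mathrm{id}$, and $|\Omega|$ is prime to $p$.

It remains to check that $h$ preserves the augmented subcomplex $D$. This is clear in degree $-1$. If a tuple has stabilizer $Q$, the terms indexed by one $Q$-orbit in $\Omega$ are equal. Modulo $p$, only the terms with $x\in\Omega^Q$ survive, and these again have stabilizer $Q$. So the augmented complex $D$ is acyclic. ∎

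Put $I(Q)=\operatorname{colim}_\sigma\operatorname{Inj}(BQ,Z_\sigma)$. Interchange the two colimits, and map each nonempty space in Lemma 2 to a point. This gives $p$-equivalences, natural in $k$,

$$\operatorname*{colim}_{\mathcal O_k^{op}}I\longrightarrow\big|\{\sigma\in\mathcal P:v_p|G_\sigma|\ge k\}\big|\cong A_k .\tag{4}$$

### 4.3 Detecting injectivity

**Lemma 3.** There is a class $u\in H^m(Z;\mathbb F_p)$, with $m\ge2$, whose restriction to $BC$ is nonzero for every subgroup $C\le G_\sigma$ of order $p$ and every $\sigma$.

*Proof.* We use Quillen's $p$th-power argument. Choose $N$ divisible by $p$ and by all $|G_\sigma|$. Let $\rho_\sigma$ be the sum of $N/|G_\sigma|$ copies of the complex regular representation. These representations are compatible with restriction, up to isomorphism.

For $j=N(p-1)/p$, their mod $p$ Chern classes $c_j(\rho_\sigma)$ therefore define an element $c\in E_2^{0,2j}$ of the multiplicative Leray spectral sequence

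$$E_2^{a,b}={\lim}^a H^b(Z_\sigma;\mathbb F_p)\Longrightarrow H^{a+b}(Z;\mathbb F_p).$$

There are finitely many columns. On each page, the $p$th power of an even-degree element is a cycle. Hence some $c^{p^s}$ survives and is the restriction of a class $u$ on $Z$.

On $BC$, the total Chern class of $\rho_\sigma$ is $\prod_{a\in\mathbb F_p}(1+ay)^{N/p}$, where $y\in H^2(BC;\mathbb F_p)$ is not nilpotent. So $c_j$ restricts to $\pm y^j$, and $u|_{BC}\ne0$. ∎

Now let $Z,Z'$ be the two classifying spaces in Theorem C. Apply Lemma 3 to both, and transport both classes along the given zigzag. The zigzag becomes one of spaces over

$$F=K(\mathbb F_p,m)\times K(\mathbb F_p,m').$$

For a space $E$ over $F$, call $BQ\to E$ *detected* if the composite $BC\to F$ is not null-homotopic for any subgroup $C\le Q$ of order $p$. The detected maps form a union of components $\operatorname{Map}^d(BQ,E)$. This space is functorial for $\pi_1$-injective maps in the variable $BQ$. Lemma 3 gives

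$$\operatorname{Map}^d(BQ,Z_\sigma)=\operatorname{Inj}(BQ,Z_\sigma),\tag{5}$$

and the same holds for the spaces $Z'_\sigma$.

### 4.4 Recovering $I$ from $Z$

Completion can change mod $p$ homology when fundamental groups are infinite. We avoid this by a fibrewise double suspension.

For a space $E$ over $F$, define

$$JE=\operatorname{colim}\big(E\leftarrow E\times S^1\to F\big),$$

where both maps factor through the projection to $E$. There are natural maps $F\to JE\to F$ with composite the identity. Since $F$ is $p$-complete, the same holds for $(JE)^\wedge$. Define a functor from $\mathcal O_0^{op}$ to pointed spaces by

$$R_E(Q)=\operatorname{cofib}\Big(\operatorname{Map}^d(BQ,F)\to\operatorname{Map}^d\big(BQ,(JE)^\wedge\big)\Big).$$

The construction $J$ preserves $p$-equivalences over $F$. By (H1), our zigzag therefore gives an equivalence of functors

$$R_Z\simeq R_{Z'}.\tag{6}$$

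**Lemma 4.** There is a $p$-equivalence $\Sigma^2I(Q)_+\to R_Z(Q)$, natural on $\mathcal O_0^{op}$.

*Proof.* Let $\mathcal E$ be a finite poset with realization $S^1$. The Grothendieck construction of the span $\mathcal P\leftarrow\mathcal P\times\mathcal E\to\{*\}$ is a finite poset. On it we have $JZ=\operatorname{colim}V$, where

$$V(\sigma)=V(\sigma,e)=Z_\sigma,\qquad V(*)=F.$$

Put $Z(Q)=\operatorname{colim}_\sigma\operatorname{Map}(BQ,Z_\sigma)$ and $U(Q)=\operatorname{colim}\operatorname{Map}(BQ,V)$. Then

$$U(Q)=\operatorname{colim}\big(Z(Q)\leftarrow Z(Q)\times S^1\to\operatorname{Map}(BQ,F)\big).\tag{7}$$

The canonical map

$$\alpha:U(Q)\to\operatorname{Map}\big(BQ,(JZ)^\wedge\big)$$

is natural in $BQ$, and is a map over and under $\operatorname{Map}(BQ,F)$. We show that it is a $p$-equivalence.

For every finite $p$-group $Q_0$, the space $\operatorname{Map}(BQ_0,F)$ is a finite product of spaces $K(\mathbb F_p,n)$. By (H1) and (H2), the objectwise completion $V^\wedge$ therefore satisfies the hypotheses of (H3). Moreover, replacing $V$ by $V^\wedge$ changes both $\operatorname{colim}V$ and $U(Q)$ only by $p$-equivalences. Thus (H1) and (H3) identify $\alpha$ with the completion map $U(Q)\to U(Q)^\wedge$.

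By (7), $U(Q)$ is obtained from $\operatorname{Map}(BQ,F)$ by attaching $Z(Q)\times D^2$ along $Z(Q)\times S^1$. This adds only cells of dimension at least two. So $U(Q)$ has finitely many components, each with finite fundamental group. By (H1), $\alpha$ is a $p$-equivalence.

Restrict $\alpha$ to the components over $\operatorname{Map}^d(BQ,F)$. It remains a $p$-equivalence. By (5), its source becomes

$$\operatorname{colim}\big(I(Q)\leftarrow I(Q)\times S^1\to\operatorname{Map}^d(BQ,F)\big).$$

Now take the cofibre of the map from $\operatorname{Map}^d(BQ,F)$ on both sides. The source becomes $\Sigma^2I(Q)_+$ and the target becomes $R_Z(Q)$. ∎

### 4.5 Conclusion

The functor $\Sigma^2(-)_+$ preserves colimits. So (4) and Lemma 4 give levelwise $p$-equivalences of towers indexed by $k\in\mathbb Z$:

$$\Sigma^2(A_k)_+\longleftarrow\operatorname*{colim}_{\mathcal O_k^{op}}\Sigma^2I_+\longrightarrow\operatorname*{colim}_{\mathcal O_k^{op}}R_Z .$$

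The same holds for $Z'$. By (6), the towers $\Sigma^2(A_k)_+$ and $\Sigma^2(A'_k)_+$ are joined by a zigzag of levelwise $p$-equivalences.

For a tower $Y$ of pointed spaces with structure maps $t:Y_k\to Y_{k-1}$, let $\Gamma_r(Y)$ be the mapping cone of $t-p$ on

$$\bigoplus_k\widetilde S_*(Y_k;\mathbb Z/p^r).$$

A $p$-equivalence is also a homology isomorphism with $\mathbb Z/p^r$ coefficients. Hence $\Gamma_r$ takes levelwise $p$-equivalences to quasi-isomorphisms.

The sequence (3) consists of free $\mathbb Z_{(p)}$-modules, so it stays exact modulo $p^r$. It gives

$$H_{n+2}\,\Gamma_r\big(\Sigma^2(A_\bullet)_+\big)\cong\mathcal H^W_n(X;\mathbb Z/p^r).$$

Consequently $\mathcal H_n^W(X;\mathbb Z/p^r)\cong\mathcal H_n^W(X';\mathbb Z/p^r)$ for all $n$ and $r$.

The groups $H_n=\mathcal H_n^W(X)$ are finitely generated by A(3). The universal coefficient theorem gives

$$|\mathcal H_n^W(X;\mathbb Z/p^r)|=|H_n/p^rH_n|\cdot|\ker(p^r\mid H_{n-1})|.$$

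The orders $|H_n/p^rH_n|$ for all $r$ determine $H_n\otimes\mathbb Z_{(p)}$. Induction on $n$ now proves the first assertion of Theorem C. The second follows because finitely generated abelian groups with isomorphic localizations at every prime are isomorphic. ∎

**Theorem C reaches beyond W-homotopy equivalence.** Floyd and Richardson [FR] constructed a simplicial action of the icosahedral group $G$, of order 60, on a disc $Y$ with no global fixed point. After subdivision, $Y/G$ carries a complex of groups with classifying space $EG\times_GY\simeq BG$. Theorem C therefore compares it with a single point carrying the group $G$. There is no W-map from that point to $Y/G$, since no point of $Y/G$ has weight $\lambda$ divisible by 60. In particular, the two weighted polyhedra are not W-homotopy equivalent.

## References

- [BK] A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, 1972.
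- [BLO1] C. Broto, R. Levi and B. Oliver, *Homotopy equivalences of p-completed classifying spaces of finite groups*, Invent. Math. 151 (2003).
- [BLO2] C. Broto, R. Levi and B. Oliver, *The homotopy theory of fusion systems*, J. Amer. Math. Soc. 16 (2003).
- [D] R. Dawson, *Homology of weighted simplicial complexes*, Cahiers Topologie Géom. Différentielle Catég. 31 (1990).
- [FR] E. Floyd and R. Richardson, *An action of a finite group on an n-cell without stationary points*, Bull. Amer. Math. Soc. 65 (1959).
- [L] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, 2009.
- [LR] T. Li and C. Reidys, *On weighted simplicial homology*, arXiv, 2022.
- [MP] I. Moerdijk and D. Pronk, *Simplicial cohomology of orbifolds*, Indag. Math. 10 (1999).
- [WWY21] Y. Wei, L. Wu and L. Yu, *Weighted homology theory of orbifolds and weighted polyhedra*, arXiv, 2021.
- [WWY] Y. Wei, L. Wu and L. Yu, *Weighted homology and cohomology of weighted polyhedra*, arXiv, August 2026.
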